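# Sharp flexibility of the Hamiltonian adjoint action and the exact form of bi-invariant metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky and Stokić showed that a compactly supported function $f$ of mean zero is a combination of differences of Hamiltonian pullbacks of any nonconstant function $u$, with total weight at most $C(u)(\|f\|_\infty+\|f\|_{L^1})$. We compute the optimal weight exactly. For bounded $u$ and finite volume, we determine the minimal number of unweighted terms up to an additive constant. We also replace their classification of bi-invariant Finsler pseudo-metrics, which holds up to equivalence on exact manifolds, by an exact formula valid on every connected symplectic manifold. Finally, we show that on closed or exact manifolds every continuous intrinsic bi-invariant pseudo-metric is Finsler.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold without boundary, of dimension $d=2n\ge2$. Integrals and volumes $|A|$ refer to $\omega^n$, and $V=|M|\in(0,\infty]$. For an open set $O$, $\mathrm{Ham}(O)$ is the group generated by Hamiltonians compactly supported in $O$.

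Let $\mathcal A_0=\{f\in C_c^\infty(M):\int f=0\}$. Put $\mathcal A=\mathcal A_0$ if $M$ is closed and $\mathcal A=C_c^\infty(M)$ otherwise. Time-dependent Hamiltonians are normalized so that $H_t\in\mathcal A$, with supports in a common compact set.

For nonconstant $u\in C^\infty(M)$ and $f\in\mathcal A_0$ define
$$
\ell_u(f)=\min\Big\{N: f=\sum_{i=1}^N(u\circ\Phi_i-u\circ\Psi_i)\Big\},
$$
$$
w_u(f)=\inf\Big\{\sum|c_i|: f=\sum c_i(u\circ\Phi_i-u\circ\Psi_i)\Big\},
$$
where the sums are finite and $\Phi_i,\Psi_i\in\mathrm{Ham}(M)$.

A $\mathrm{Ham}(M)$-invariant seminorm $p$ on $\mathcal A$, not assumed continuous, defines a bi-invariant *Finsler* pseudo-metric by
$$
\|\phi\|_p=\inf\Big\{\int_0^1p(H_t)\,dt:\phi_H^1=\phi\Big\}.
$$
The integrand is continuous by Lemma 5.1. The sup norm and the oscillation give the two usual Hofer norms $\|\phi\|_{\sup}$ and $\|\phi\|_{\rm osc}$. They are nondegenerate [LM].

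### Previous results

For closed $M$, Buhovsky and Stokić [BS1, Theorem 1] proved:

**(T1)** For $0\ne u\in\mathcal A_0$ there is $N$ such that every $f\in\mathcal A_0$ with $\|f\|_\infty\le1$ equals $\sum_{i=1}^Nu\circ\Phi_i$ for some $\Phi_i\in\mathrm{Ham}(M)$.

They asked for a better understanding of the least such number, $N(u)$. By work of Ostrover–Wagner [OW], Buhovsky–Ostrover [BO] and [BS1], a Finsler pseudo-metric for closed $M$ is zero or equivalent to Hofer's metric. See also Lempert [Le].

For open $M$, the best results I know are those of [BS2]:

- $\ell_u(f)\le c(u)(1+|\operatorname{supp}f|)$ when $\|f\|_\infty\le1$.
- Their main theorem: $w_u(f)\le C(u)(\|f\|_\infty+\|f\|_{L^1})$ when $V=\infty$.
- For exact $M$, every pseudo-metric induced by an invariant norm is equivalent to $0$, $|\mathrm{Cal}|$, $\|\cdot\|_{\sup}$ or $\|\cdot\|_{\sup}+|\mathrm{Cal}|$.
- For exact $M$, the norm $\|\cdot\|_\infty+\|\cdot\|_{L^1}$ induces $\|\cdot\|_{\sup}$ on $\ker\mathrm{Cal}$.

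The classification addresses a question of Eliashberg and Polterovich [EP, Question 4.3.C]. They asked for bi-invariant intrinsic metrics inequivalent to, or even just different from, Hofer's metric plus $\mu|\mathrm{Cal}|$.

### New results on flexibility

With $A,B$ ranging over relatively compact measurable sets, put
$$
D_u(s)=\sup_{|A|=|B|=s}\Big(\int_Au-\int_Bu\Big)\in(0,\infty]\qquad(0<s<V),
$$
$$
[f]_u=\sup_{0<|A|<V}\frac{|\int_Af|}{D_u(|A|)},
$$
where $x/\infty=0$.

**Theorem 1.** Let $u\in C^\infty(M)$ be nonconstant and let $f\in\mathcal A_0$.

1. $w_u(f)=\lim_{t\to\infty}\ell_u(tf)/t=[f]_u$.
2. If $u$ is bounded, there is $C=C(M,u)$ such that
$$[f]_u\le\ell_u(f)\le[f]_u+C\,(1+|\operatorname{supp}f|).$$
In particular, $\ell_u-[\,\cdot\,]_u$ is bounded when $V<\infty$.
3. If $V=\infty$, the best constant in $w_u(f)\le C(u)(\|f\|_\infty+\|f\|_{L^1})$ is
$$C(u)=\sup_{s>0}\frac{s}{(1+2s)D_u(s)}<\infty.$$

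The volume term in (2) cannot be dropped, since $\ell_u(f)\ge|\operatorname{supp}f|/(2|\operatorname{supp}u|)$ for compactly supported $u$.

On closed manifolds there is a version without subtraction. Write $I_g(s)=\sup_{|A|=s}\int_Ag$.

**Theorem 2.** Let $M$ be closed and $0\neq u\in\mathcal A_0$. For $f\in\mathcal A_0$ put $\kappa_u(f)=\sup_{0<s<V}I_f(s)/I_u(s)$. There is $C=C(M,u)$ such that a representation $f=\sum_{i=1}^Nu\circ\Phi_i$ exists for every integer $N\ge\kappa_u(f)+C$, and for no $N<\kappa_u(f)$. Consequently, uniformly in $\varepsilon>0$,
$$
N(\varepsilon u)=\frac{V}{\varepsilon\,\min_{c\in\mathbb R}\|u-c\|_{L^1}}+O(1).
$$

### New results on metrics

For $F\in\mathcal A$ and a Hamiltonian $H$, put
$$
e(F)=\Big(\max F,\,-\min F,\,\int F\Big),\qquad E(H)=(E_+,E_-,\mathrm{Cal})(H)=\int_0^1e(H_t)\,dt .
$$
Write $(a,b,c)\preceq(a',b',c')$ if $a\le a'$, $b\le b'$ and $c=c'$. The closure $\mathcal C$ of $e(\mathcal A)$ is a convex cone. It is defined by $a,b\ge0$ together with

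- $c=0$, if $M$ is closed;
- $-bV\le c\le aV$, if $M$ is open and $V<\infty$;
- no further condition, if $V=\infty$.

A *profile* is a continuous, subadditive, positively homogeneous, $\preceq$-monotone function $\nu:\mathcal C\to[0,\infty)$ with $\nu(b,a,-c)=\nu(a,b,c)$.

**Theorem 3.**

1. For every invariant seminorm $p$, the function $\nu_p(x)=\inf\{p(G):G\in\mathcal A,\ x\preceq e(G)\}$ is a profile, and
$$\|\phi\|_p=\inf\{\nu_p(E(H)):\phi_H^1=\phi\}\quad\text{for all }\phi\in\mathrm{Ham}(M).$$
2. Every profile equals $\nu_p$ for some $p$.
3. Suppose $M$ is closed and symplectically aspherical, or is an open subset of a Liouville manifold such as $\mathbb R^{2n}$. Then this formula is a bijection between profiles and bi-invariant Finsler pseudo-metrics.

**Corollary 4.** For every invariant seminorm $p$ there are $\alpha,\beta\ge0$ such that the following hold.

1. Put $\|\phi\|_{\alpha,\beta}=\inf_{\phi^1_H=\phi}\big(\alpha(E_++E_-)(H)+\beta|\mathrm{Cal}(H)|\big)$. Then
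$$\tfrac13\|\phi\|_{\alpha,\beta}\le\|\phi\|_p\le\|\phi\|_{\alpha,\beta}.$$
For closed $M$, $\frac\alpha2\|\phi\|_{\rm osc}\le\|\phi\|_p\le\alpha\|\phi\|_{\rm osc}$.
2. The pseudo-metric is degenerate exactly when $\alpha=0$. It then equals $\|\cdot\|_{0,\beta}$.

Moreover, let $p=\|\cdot\|_\infty+\sum_{j=1}^m\mu_j\|\cdot\|_{L^{q_j}}$ with $\mu_j\ge0$ and $1\le q_j<\infty$. Then $\|\phi\|_p=\|\phi\|_{\sup}$ for closed $M$. For exact $M$, with the convention $\infty^0=1$,
$$\|\phi\|_p=\|\phi\|_{\sup}+\mu|\mathrm{Cal}(\phi)|,\qquad \mu=\sum\mu_jV^{1/q_j-1}.$$

The question in [EP] concerns intrinsic metrics, whereas [BS2] assumes that the metric comes from a norm. We remove this assumption. A finite pseudo-metric is *intrinsic* if distances are infima of the metric lengths of piecewise smooth Hamiltonian paths. It is *continuous* if it is continuous under $C^\infty$ convergence with supports in a fixed compact set.

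**Theorem 5.** If $M$ is closed or exact, every continuous intrinsic bi-invariant pseudo-metric on $\mathrm{Ham}(M)$ is Finsler. It is therefore given by the formula of Theorem 3.

### Tools and credits

Besides (T1), we use the following known facts.

**(T2)** [BS1, Theorem 3.1] There is $N_0(n)$ such that every $g\in C_c^\infty((-L,L)^d)$ with $\int g=0$ and $\|g\|_\infty\le L$ equals $\sum_{i=1}^{N_0}(x_1\circ\Phi_i-x_1\circ\Psi_i)$ for some $\Phi_i,\Psi_i\in\mathrm{Ham}((-8L,8L)^d)$.

**(T3)** (Standard.) In a connected open set $U$, finitely many germs of symplectomorphisms with distinct source points and distinct target points are realized by one element of $\mathrm{Ham}(U)$.

**(T4)** [Sc, FS] For $M$ as in Theorem 3(3), there is a spectral invariant $c:\mathrm{Ham}(M)\to\mathbb R$ with $c(\phi_H^1)\le E_+(H)$, and with $c(\phi_F^t)=t\max F$ for $F\in\mathcal A$ and all sufficiently small $t>0$. This is used only for Theorem 3(3).

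Permuting small cubes goes back to Katok's Basic Lemma [Ka], which realizes rearrangements up to a set of small measure and underlies [OW, Le]. Uniform approximation by averages of pullbacks appears in [Po]. The main new step here is Proposition 2.4. It realizes $N$ rearrangements so that at each point at most $2d$ of them fail, however large $N$ is.

Lemma 3.1 is a standard type of network-flow rounding (cf. [Kn]). Proposition 5.2 develops the use of Sikorav's trick [Si] in [BS2]. Theorem 5 is in the spirit of Berestovskii's work on homogeneous intrinsic metrics [Be].

## 2. Hamiltonian rearrangements

A *Darboux cube* of side $\delta$ is the image $Q$ of $[0,\delta]^d$ under a specified symplectic embedding $\iota_Q$ of a neighbourhood of $[0,\delta]^d$. A *domain* is a connected finite union of interiors of Darboux cubes. Domains are relatively compact and have null boundary. A closed $M$ is a domain.

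Every compact subset $K$ of a connected open set lies in a domain inside that set, of volume arbitrarily close to $|K|$. Indeed, cover $K$ by small cubes, join them by arcs, and cover the arcs by much smaller cubes.

Fix a domain $U$. The *law* of a bounded measurable function $g$ is the push-forward under $g$ of the normalized volume of $U$. Its decreasing quantile function on $(0,1)$ is denoted $g^*$. Recall that $\|g^*-h^*\|_\infty\le\|g-h\|_\infty$.

**Lemma 2.1.** Let $g\in C(M)$ and $J=[\inf_Ug,\sup_Ug]$. Then $g^*$ extends to a continuous map of $[0,1]$ onto $J$. If probability measures supported in $J$ converge weakly to the law of $g$, their quantile functions converge uniformly to $g^*$.

*Proof.* Since $U$ is open and connected, the law of $g$ has support $J$. This gives the first assertion. Weak convergence then gives pointwise convergence of the quantile functions on $(0,1)$. They are monotone and take values in $J$, so the convergence is uniform. ∎

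A set is *thin* if it is a finite union of smooth images of $[0,1]^{d-1}$. An indexed family has *multiplicity at most $d$* if no point lies in more than $d$ of its members. For a finite family of compact sets, this property passes to sufficiently small neighbourhoods.

**Lemma 2.2.** Let $S_1,\dots,S_N$ be thin subsets of an open set $O$. There are $\theta_i\in\mathrm{Ham}(O)$, arbitrarily $C^0$-close to the identity, such that the sets $\theta_i(S_i)$ have multiplicity at most $d$.

*Proof.* Choose $h_1,\dots,h_k\in C_c^\infty(O)$ whose Hamiltonian vector fields span the tangent spaces along $\bigcup S_i$. Put $\theta_a=\phi_{h_1}^{a_1}\cdots\phi_{h_k}^{a_k}$. On a small ball $B\subset\mathbb R^k$ about $0$, the map $a\mapsto\theta_a(x)$ is a submersion for all $x$ near $\bigcup S_i$.

Take parametrized pieces $\sigma_0,\dots,\sigma_d$ of $d+1$ of the sets, extended to slightly larger open cubes. The map
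$$(a^{(j)},y_j)_{j=0}^d\mapsto(\theta_{a^{(j)}}\sigma_j(y_j))_{j=0}^d\in M^{d+1}$$
is a submersion. The preimage of the diagonal has codimension $d^2>(d+1)(d-1)$, so its projection to $B^{d+1}$ is null. There are finitely many choices of pieces. Hence almost every parameter in $B^N$ works. ∎

**Lemma 2.3.** Let $Q_1,\dots,Q_m\subset U$ be Darboux cubes of the same side $\delta$ with disjoint interiors, and let $\sigma$ be a permutation. Define $T=\iota_{Q_{\sigma(j)}}\iota_{Q_j}^{-1}$ on $\operatorname{int}Q_j$ and $T=\mathrm{id}$ elsewhere. There is a thin set $S\subset U$ such that:

$(*)$ for every open $W\supset S$, some element of $\mathrm{Ham}(U)$ equals $T$ on $M\setminus W$.

*Proof.* Call a bijection $T$ of $M$ *admissible* if it satisfies $(*)$ for some thin $S\subset U$, and there are finitely many $g_k\in\mathrm{Ham}(U)$ with $T(x)\in\{g_k(x)\}_k$ for every $x$. Elements of $\mathrm{Ham}(U)$ are admissible.

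*Step 1: compositions are admissible.* Let $T_1,T_2$ be admissible with thin sets $S_1,S_2$, and let the $g_k$ belong to $T_1$. Put $S=S_1\cup\bigcup_kg_k^{-1}(S_2)$.

Given an open $W\supset S$, choose $\Phi_1\in\mathrm{Ham}(U)$ equal to $T_1$ off $W$. Then $\Phi_1(M\setminus W)=T_1(M\setminus W)$ misses $S_2$. So there is $\Phi_2\in\mathrm{Ham}(U)$ equal to $T_2$ off $\Phi_1(W)$, and $\Phi_2\Phi_1=T_2T_1$ off $W$. The finiteness condition is clearly preserved.

*Step 2: exchanging adjacent cubes in one chart is admissible.* Suppose the cubes are $Q=[0,\delta]^d$ and $Q'=Q+\delta e_1$, where $x_1,x_2$ are conjugate coordinates. The other directions are handled in the same way. The maps $g_k$ are the identity and two cut-off translations. Take $S=\partial Q\cup\partial Q'$.

Given $W$, choose a closed square $R\subset(0,\delta)^2$ and a closed cube $C\subset(0,\delta)^{d-2}$ such that $Q\setminus W\subset R\times C$ and $Q'\setminus W\subset R'\times C$, where $R'=R+\delta e_1$.

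Some compactly supported diffeomorphism of $\Omega=(0,2\delta)\times(0,\delta)$ exchanges neighbourhoods of $R$ and $R'$ by translations. Moser's argument in the connected set $\Omega\setminus(R\cup R')$ makes it area preserving. Since $\Omega$ is a disc, the resulting map is generated by a compactly supported Hamiltonian $h_t$.

Multiply $h_t(x_1,x_2)$ by a function in $C_c^\infty((0,\delta)^{d-2})$ equal to $1$ near $C$. The time-one map of this Hamiltonian equals the exchange off $W$.

*Step 3: the general case.* Subdivide each $Q_j$ into $k^d$ equal small cubes, where $k$ is a large power of $3$. By Steps 1 and 2, all permutations of the small cubes within one $Q_j$ are admissible.

Let $c$ be the centre of $[0,\delta]^d$. For $j\ne1$, (T3) gives $\Theta\in\mathrm{Ham}(U)$, independent of $k$, which is the identity near $\iota_{Q_1}(c)$ and satisfies $\Theta\iota_{Q_j}(x)=\iota_{Q_1}(x+\delta e_1/3)$ for $x$ near $c$. For large $k$, it conjugates the exchange of the central small cubes of $Q_1$ and $Q_j$ to an exchange of two small cubes of $Q_1$. So this exchange is admissible.

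These transpositions generate all permutations of the $mk^d$ small cubes. The map $T$ agrees with one such permutation away from the boundaries of the small cubes. Add those boundaries to $S$. ∎

**Proposition 2.4.** Let $O\supset\overline U$ be open and relatively compact. Let $u,v_1,\dots,v_N\in C(M)$ satisfy $v_i=u$ off $U$ and $\|v_i^*-u^*\|_\infty<\varepsilon$. Then there are $\Phi_i\in\mathrm{Ham}(O)$ such that, for every $x\in M$,
$$|u(\Phi_ix)-v_i(x)|<2\varepsilon\quad\text{for all but at most }2d\text{ indices }i.$$

*Proof.* Write $U=\bigcup_r\operatorname{int}C_r$ with Darboux cubes $C_r$. The set $\Gamma=\bigcup\partial C_r$ is thin. The disjoint open sets $Y_r=\operatorname{int}C_r\setminus\bigcup_{s<r}C_s$ cover $\overline U\setminus\Gamma$.

By Lemma 2.2, choose $\theta_i\in\mathrm{Ham}(O)$, and then a compact neighbourhood $Z\subset O$ of $\Gamma$, so that
$$
\|v_i\circ\theta_i^{-1}-v_i\|_\infty<\varepsilon,\qquad(\theta_i(Z))_i\text{ has multiplicity at most }d. \tag{1}
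$$

In the coordinates of each $C_r$, take all closed grid cubes of side $\delta$ contained in $Y_r$. For small $\delta$ these cubes cover the compact set $\overline U\setminus\operatorname{int}Z$. They have equal volumes, whose sum tends to $|U|$ as $\delta\to0$. So the empirical laws of $u$ and $v_i$ at their centres converge to the laws of $u$ and $v_i$.

By Lemma 2.1, the two sorted lists of values differ termwise by at most $\|v_i^*-u^*\|_\infty+o(1)$. For small $\delta$, matching the lists therefore gives a cube permutation $T_i$ with $|u\circ T_i-v_i|<\varepsilon$ on all the open cubes. Outside $U$ we have $u\circ T_i=v_i$.

Let $S_i$ be the thin set given by Lemma 2.3 for $T_i$, enlarged to contain the cube boundaries. Apply Lemma 2.2 to the sets $\theta_i(S_i)$. This perturbs the $\theta_i$, preserving (1), so that $(\theta_i(S_i))_i$ also has multiplicity at most $d$. Choose open sets $W_i\supset S_i$ such that $(\theta_i(W_i))_i$ still has this property.

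Take $\Psi_i\in\mathrm{Ham}(U)$ equal to $T_i$ off $W_i$, and put $\Phi_i=\Psi_i\theta_i^{-1}$. The required inequality holds whenever $x\notin\theta_i(Z)\cup\theta_i(W_i)$. ∎

## 3. Sums with bounded error

For decreasing functions on $[0,1]$, write $y\prec z$ if $\int_0^ty\le\int_0^tz$ for all $t$, with equality at $t=1$. Majorization of decreasing vectors is defined in the same way by partial sums.

**Lemma 3.1.** Let $y,z\in\mathbb R^m$ be decreasing vectors with $y\prec Nz$, where $N$ is a positive integer. There are permutations $\pi_1,\dots,\pi_N$ such that $|y_j-\sum_iz_{\pi_i(j)}|\le z_1-z_m$ for all $j$.

*Proof.* By the Hardy–Littlewood–Pólya theorem, $y=Pz$ for a nonnegative matrix $P$ whose row and column sums all equal $N$.

Regard $P$ as a flow in the following network. Each node $(j,m)$ supplies $N$. The arc $(j,k+1)\to(j,k)$ carries $\sum_{l\le k}P_{jl}$. The arc from $(j,l)$ to a sink $l$ carries $P_{jl}$. Each sink absorbs $N$.

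By the integrality theorem for flows, there is an integral flow obtained by rounding every arc value up or down. This gives a nonnegative integer matrix $X$ with row and column sums $N$ and $|\sum_{l\le k}(X-P)_{jl}|\le1$. Summation by parts gives
$$|((X-P)z)_j|\le\sum_{k<m}(z_k-z_{k+1})=z_1-z_m.$$
By König's theorem, $X$ is a sum of $N$ permutation matrices. ∎

**Proposition 3.2.** Let $U,O$ be as in Proposition 2.4. Let $f\in C_c(U)$, let $u\in C(M)$ be nonconstant on $U$, and put $\Delta=\operatorname{osc}_Ou$. Let $N\ge1$ be an integer.

(a) If $u\in C_c(U)$ and $f^*\prec Nu^*$, there are $\Phi_i\in\mathrm{Ham}(O)$ with
$$\Big\|f-\sum_{i=1}^Nu\circ\Phi_i\Big\|_\infty\le(2d+3)\Delta.$$

(b) If $f^*\prec Nz$, where $z(t)=u^*(t)-u^*(1-t)$, there are $\Phi_i,\Psi_i\in\mathrm{Ham}(O)$ with
$$\Big\|f-\sum_{i=1}^N(u\circ\Phi_i-u\circ\Psi_i)\Big\|_\infty\le(2d+3)\Delta.$$

*Proof.* Put $\varepsilon=\Delta/(4N+1)$ and let $m$ be large. Let $y_j$ and $u_j$ be the averages of $f^*$ and $u^*$ over $[(j-1)/m,j/m]$. Put $z_j=u_j$ in case (a), and $z_j=u_j-u_{m+1-j}$ in case (b). Then $(y_j)\prec N(z_j)$ and $z_1-z_m\le2\Delta$. Take the permutations $\pi_i$ from Lemma 3.1.

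Split $U$ according to the values of $f$ into Borel sets $A_1,\dots,A_m$ of equal volume, with $f^*(j/m)\le f\le f^*((j-1)/m)$ on $A_j$. For large $m$, we have $|f-y_j|<\varepsilon$ on $A_j$.

Choose compact sets $K_j\subset A_j$ of nearly full measure. Let $K_0=\operatorname{supp}f\cup\operatorname{supp}u$ in case (a), and $K_0=\operatorname{supp}f$ in case (b). The open sets
$$
O_0=M\setminus\bigcup_{k=0}^mK_k,\qquad O_j=\{x\in U:|f(x)-y_j|<\varepsilon\}\setminus\bigcup_{k\ge1,\,k\ne j}K_k\quad(1\le j\le m)
$$
cover $M$. Take a subordinate partition of unity $\xi_0,\dots,\xi_m$. Then $\xi_j=1$ on $K_j$ for $j\ge1$. Define
$$
v_i=\xi_0u+\sum_{j\ge1}\xi_ju_{\pi_i(j)},\qquad v_i'=\xi_0u+\sum_{j\ge1}\xi_ju_{m+1-\pi_i(j)} .
$$

These functions equal $u$ off $U$. On $U$ they take values in $[\inf_Uu,\sup_Uu]$. Their laws tend to the law of $u$ as $m\to\infty$ and $|U\setminus\bigcup_{j\ge1}K_j|\to0$. By Lemma 2.1, we may arrange that $v_i^*$ and $(v_i')^*$ are at distance less than $\varepsilon$ from $u^*$.

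The function $f-\sum v_i$ in case (a), or $f-\sum(v_i-v_i')$ in case (b), equals
$$\sum_{j\ge1}\xi_j\Big(f-\sum_iz_{\pi_i(j)}\Big).$$
Its absolute value is at most $\varepsilon+2\Delta$.

Proposition 2.4 gives $\Phi_i$ with $\|\sum(u\circ\Phi_i-v_i)\|_\infty\le2N\varepsilon+2d\Delta$, because each exceptional index contributes at most $\Delta$. This proves (a).

For (b), apply Proposition 2.4 to all $2N$ functions $v_i,v_i'$ together. The total error is at most $\varepsilon+2\Delta+4N\varepsilon+2d\Delta=(2d+3)\Delta$. ∎

## 4. Proofs of Theorems 1 and 2

The bounded error is removed by the next lemma. For open $M$ it is [BS2, Theorem 1]. We include a short derivation from (T2).

**Lemma 4.1.** For nonconstant $u\in C^\infty(M)$ there is $C$ such that $\ell_u(g)\le C\lceil\|g\|_\infty\rceil(1+|\operatorname{supp}g|)$ for all $g\in\mathcal A_0$.

*Proof.* The function $\ell_u$ is subadditive and $\mathrm{Ham}(M)$-invariant. Near a regular point of $u$ there are Darboux coordinates in which $u=x_1+\mathrm{const}$. So (T2) gives an open cube $P$ and a constant $C_0$ with $\ell_u(g)\le C_0\lceil\|g\|_\infty\rceil$ for all $g\in\mathcal A_0$ supported in $P$.

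*Claim.* If $K$ is compact and $|K|<|P|$, there are $4d+1$ Hamiltonian diffeomorphisms such that every pair of points of $K$ is mapped into $P$ by one of them.

To see this, take $v\in C_c(M)$ with $0\le v\le1$, $v|_K=1$ and $|\{v>0\}|<|P|$. Take a domain $U\supset\overline P\cup\operatorname{supp}v$. For $x\in P$, let $P_x$ be the concentric cube with $x$ on its boundary, and put $v_0(x)=v^*(|P_x|/|U|)$. Then $v_0\in C_c(P)$ and $v_0^*=v^*$.

Apply Proposition 2.4 to $v_0$ and $4d+1$ copies of $v$, with $\varepsilon=1/2$. Each point of $K$ is mapped into $\{v_0>0\}\subset P$ by all but at most $2d$ of the resulting maps. The claim follows.

Fix a smooth compactly supported $h\ge0$ with $\int h=1$ and $|\operatorname{supp}h|\le|P|/3$. Cover $\operatorname{supp}g$ by $O(1+|\operatorname{supp}g|)$ compact sets of volume at most $|P|/3$. Apply the claim to the union of each of them with $\operatorname{supp}h$. We get $O(1+|\operatorname{supp}g|)$ Hamiltonian images $X_k$ of $P$ such that the sets $X_k\times X_k$ cover $\operatorname{supp}g\times\operatorname{supp}h$.

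Choose $\xi_k\in C_c^\infty(X_k\times X_k)$, with values in $[0,1]$ and with sum $1$ on this product. Put
$$
g_k(x)=g(x)\int\xi_k(x,y)h(y)\,dy-h(x)\int\xi_k(y,x)g(y)\,dy .
$$
Then $g_k\in\mathcal A_0$ is supported in $X_k$, and $\|g_k\|_\infty\le(1+|P|\,\|h\|_\infty)\|g\|_\infty$. Also $\sum g_k=g\int h-h\int g=g$. Summing the local bounds proves the lemma. ∎

The quantity $[f]_u$ is finite. Indeed, $|\int_A(u\circ\Phi-u\circ\Psi)|\le D_u(|A|)$, and so
$$
[f]_u\le w_u(f)\le\ell_u(tf)/t\qquad(t>0). \tag{2}
$$

**Lemma 4.2.** Let $0\ne f\in\mathcal A_0$ and $\lambda>[f]_u$. There is a domain $U\supset\operatorname{supp}f$ with $|U|\le3|\operatorname{supp}f|+1$, on which $u$ is nonconstant and $f^*\prec\lambda z$, where $z(t)=u^*(t)-u^*(1-t)$.

*Proof.* Define $D^U(s)$ like $D_u(s)$, using only subsets of $U$. Then $D^U(s)=|U|\int_0^{s/|U|}z$. This function is continuous, concave, symmetric about $|U|/2$, and nondecreasing on $[0,|U|/2]$.

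It suffices to show that $|\int_Af|\le\lambda D^U(|A|)$ for all $A\subset U$. By passing to the complement of $A$ in $U$ if necessary, and then intersecting with $\operatorname{supp}f$, we may assume that
$$|A|\le s_0:=\min(|\operatorname{supp}f|,V/2).$$
Put $b(s)=\sup_{|A|=s}|\int_Af|$, the supremum being over relatively compact subsets of $M$. This is a continuous function of $s$. We will arrange that $b\le\lambda D^U$ on $(0,s_0]$.

*Small $s$.* We have $\|f\|_\infty<\lambda\operatorname{osc}u$. This is trivial for unbounded $u$. Otherwise it follows by testing $[f]_u$ on small sets and using $D_u(s)\le s\operatorname{osc}u$.

Hence there are compact sets $B_\pm$ of equal volume $s_1$, with $0<s_1<\min(s_0,1/4)$, such that $\lambda(\min_{B_+}u-\max_{B_-}u)>\|f\|_\infty$. Every $U\supset B_+\cup B_-$ satisfies the required inequality for $s\le s_1$.

*The remaining $s$.* Along an increasing exhaustion of $M$ by domains, the functions $D^U$ increase to $D_u$. Moreover $\lambda D_u>b$ on $[s_1,s_0]$. By compactness, some domain $U'\supset\operatorname{supp}f\cup B_+\cup B_-$ satisfies $\lambda D^{U'}>b$ on $[s_1,s_0]$.

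Let $A_\pm\subset U'$ be sets of volume $s_0$ on which $u$ takes its largest and its smallest values, respectively. For $s\le s_0$, the supremum $D^{U'}(s)$ is attained by subsets of $A_\pm$. Choose a compact $K\subset A_+\cup A_-$ omitting volume at most $\eta$. Then choose a domain $U$ with
$$K\cup B_+\cup B_-\cup\operatorname{supp}f\subset U\subset U',\qquad|U|\le3|\operatorname{supp}f|+1.$$

Since $|U|\ge s_0$, the part of an optimal set lying outside $U$ can be replaced by an equal volume inside $U$. Therefore $D^U\ge D^{U'}-2\eta\operatorname{osc}_{U'}u$ on $[s_1,s_0]$. A sufficiently small $\eta$ works. ∎

**Proof of Theorem 1.** Assume $f\ne0$ and fix $\lambda>[f]_u$. Take $U$ from Lemma 4.2 and a relatively compact open $O\supset\overline U$ with $|O|\le|U|+1$.

For $t>0$, apply Proposition 3.2(b) to $tf$ with $N=\lceil t\lambda\rceil$. The remainder is smooth, has mean zero, is supported in $O$, and is bounded by $(2d+3)\operatorname{osc}_Ou$. By Lemma 4.1,
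$$
\ell_u(tf)\le\lceil t\lambda\rceil+3C\,\lceil(2d+3)\operatorname{osc}_Ou\rceil\,(1+|\operatorname{supp}f|). \tag{3}
$$

The set $O$ does not depend on $t$. Divide by $t$, let $t\to\infty$, and then let $\lambda\downarrow[f]_u$. Together with (2), this proves part 1.

For part 2, take $t=1$ and $\lambda=\lfloor[f]_u\rfloor+1$ in (3), and use $\operatorname{osc}_Ou\le\operatorname{osc}u$.

For part 3, let $|A|=s$. Then $|\int_Af|\le s\|f\|_\infty$ and $|\int_Af|\le\frac12\|f\|_{L^1}$. Hence
$$\Big|\int_Af\Big|\le\frac{s}{1+2s}\big(\|f\|_\infty+\|f\|_{L^1}\big).$$
Equality is approached by $L^1$-approximations of $\mathbf 1_A-\mathbf 1_B$ by functions in $\mathcal A_0$ bounded by $1$, where $B$ is disjoint from $A$ and $|B|=s$. This gives the formula for the best constant.

Finally, concavity and monotonicity of the $D^U$ give $D_u(s)\ge\min(s,1)D_u(1)$. So the constant is finite. ∎

**Proof of Theorem 2.** A representation with $N$ terms gives $I_f\le NI_u$, so $N\ge\kappa_u(f)$.

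Conversely, put $R=\lceil(2d+3)\operatorname{osc}u\rceil$. By (T1), every element of $\mathcal A_0$ bounded by $R$ is a sum of exactly $R\,N(u)$ pullbacks of $u$. Let $N\ge\kappa_u(f)+R\,N(u)+1$ and $N'=N-R\,N(u)$. Then $f^*\prec N'u^*$ on $U=M$. Proposition 3.2(a) writes $f$ as a sum of $N'$ pullbacks plus a remainder in $\mathcal A_0$ bounded by $R$. This gives exactly $N$ terms.

The function $I_u$ is concave and vanishes at $0$ and $V$. Therefore $I_u(s)\ge\frac2VI_u(V/2)\min(s,V-s)$. If $\|f\|_\infty\le1$, then $I_f(s)\le\min(s,V-s)$, and this bound can be approached at $s=V/2$. Hence
$$\sup_{\|f\|_\infty\le1}\kappa_u(f)=\frac V{2I_u(V/2)}.$$
Splitting $M$ at a median of $u$ shows that $2I_u(V/2)=\min_c\|u-c\|_{L^1}$. Applying the first assertion to $f/\varepsilon$ now gives the formula for $N(\varepsilon u)$. ∎

## 5. Finsler metrics

Fix an invariant seminorm $p$ on $\mathcal A$.

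**Lemma 5.1.**

(a) For every compact set $K$ there is $C_K$ such that $p(F)\le C_K\|F\|_\infty$ for all $F\in\mathcal A$ supported in $K$.

(b) For every domain $U$ there is $C_U$ such that $|p(F)-p(G)|\le C_U\|F^*-G^*\|_\infty$ for all $F,G\in\mathcal A$ supported in $U$.

*Proof.* (a) This is known from [BS1, BS2]. Fix $0\ne u\in\mathcal A$. On $\mathcal A_0$ we have $p\le2p(u)\ell_u$, so Lemma 4.1 and homogeneity give the bound there. For open $M$, subtract $(\int F)h$ from $F$, where $h$ is a fixed function of integral $1$.

(b) Fix $O$ as in Proposition 2.4 and let $\varepsilon>\|F^*-G^*\|_\infty$. Apply that proposition with $u=G$ and all $v_i=F$. It gives
$$\Big\|F-\frac1N\sum G\circ\Phi_i\Big\|_\infty\le2\varepsilon+\frac{2d}N(\|F\|_\infty+\|G\|_\infty).$$
The average has seminorm at most $p(G)$. Use (a) and let $N\to\infty$ to get $p(F)\le p(G)+2C_{\overline O}\,\varepsilon$. Then exchange $F$ and $G$. ∎

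**Proposition 5.2.** If $F,G\in\mathcal A$ and $e(F)\preceq e(G)$, then $\|\phi_F^1\|_p\le p(G)$.

*Proof.* Put $g=F-G$, so that $\int g=0$. Choose a domain $U$ containing both supports. Then $[\inf_UG,\sup_UG]=[\min G,\max G]$, and this interval contains all values of $F$.

Let $\eta>0$ be small. Choose disjoint Darboux cubes $P_1,\dots,P_r\subset U$ of a common side $a$, omitting volume less than $\eta$. Slightly shrunken grid cubes as in Proposition 2.4 will do. Choose $\chi_0\in C_c^\infty((0,1)^d)$, with values in $[0,1]$ and equal to $1$ on a set of Lebesgue measure greater than $1-\eta$.

For a large odd $k$, subdivide each $P_j$ into cubes $Q$ of side $\delta=a/k$. Let $\chi_Q$ be the rescaled copy of $\chi_0$ in $Q$, and put $\chi=\sum\chi_Q$. Let $g_Q$ be the value of $g$ at the centre of $Q$, and let $\bar g$ be the average of the numbers $g_Q$. Define
$$K=\sum_Q(g_Q-\bar g)\chi_Q\in\mathcal A_0.$$
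The path $\phi_K^{-t}\phi_F^t$ is generated by $(F-K)\circ\phi_K^t$. Hence
$$
\|\phi_F^1\|_p\le p(F-K)+\|\phi_K^1\|_p. \tag{4}
$$

*The first term.* Put $F'=F-\chi g=(1-\chi)F+\chi G$. This function takes values in $[\min G,\max G]$. It equals $G$ outside a set of volume at most $\eta(1+|U|)$. By Lemma 2.1, $\|(F')^*-G^*\|_\infty\to0$ as $\eta\to0$, uniformly in $k$.

As $k\to\infty$, the number $\bar g$ tends to the average of $g$ over $\bigcup P_j$, which is $O(\eta)$. So $\limsup_k\|F-K-F'\|_\infty=O(\eta)$. Lemma 5.1(b) now gives
$$\limsup_{\eta\to0}\,\limsup_{k\to\infty}\,p(F-K)\le p(G).$$

*The second term.* We show that $\|\phi_K^1\|_p=O(\delta)$ for fixed $\eta$. On closed $M$, the auxiliary Hamiltonians below are normalized by subtracting their means. This at most doubles their sup norms.

Form a directed graph whose vertices are the small cubes. Its edges $Q\to Q'$ fall into the following $dr+r-1$ classes:

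- For each $j$ and each direction $e_i$, one class consists of all edges $Q\to Q+\delta e_i$ within $P_j$.
- For each $j\ne1$, one class consists of the single edge from the central cube of $P_1$ to the central cube of $P_j$.

For each class there is $\Theta\in\mathrm{Ham}(M)$ with $\|\Theta\|_p=O(\delta)$ such that $\chi_Q\circ\Theta^{-1}=\chi_{Q'}$ for all its edges.

For a class of the first kind, take the time-$\delta$ map of a fixed cut-off linear Hamiltonian that generates the translation near $P_j$.

For a class of the second kind, (T3) gives an isotopy $\Theta_t$, independent of $k$, with $\Theta_1\iota_{P_1}=\iota_{P_j}$ near the centre. Let $L_t$ be its Hamiltonian and let $x_0$ be the centre of $P_1$. Take a cut-off $\zeta$ with values in $[0,1]$, equal to $1$ near the central small cube of $P_1$ and supported in the concentric cube of side $2\delta$. The Hamiltonian
$$\big(L_t-L_t(\Theta_tx_0)\big)\cdot(\zeta\circ\Theta_t^{-1})$$
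moves that small cube exactly as $L_t$ does. It has sup norm $O(\delta)$ and support in a fixed compact set. By Lemma 5.1(a), its time-one map is the required $\Theta$ for large $k$.

The graph is connected and the coefficients of $K$ sum to zero. So $K$ is a linear combination of the functions $\chi_{Q'}-\chi_Q$ attached to its edges. Grouping by classes writes $K$ as a sum of $dr+r-1$ functions $B\circ\Theta^{-1}-B$, where both $B$ and $B\circ\Theta^{-1}$ lie in the span of the $\chi_Q$.

All functions in this span Poisson commute. Hence $\phi_K^1$ is the product of the corresponding commutators $\Theta\phi_B^1\Theta^{-1}\phi_B^{-1}$. By conjugation invariance, each has norm at most $2\|\Theta\|_p$, however large $B$ is. Thus $\|\phi_K^1\|_p=O(\delta)$.

Let $k\to\infty$ and then $\eta\to0$ in (4). ∎

**Proof of Theorem 3.** (1) The definition of $\nu=\nu_p$ makes sense on all of $\mathbb R^3$ for open $M$, and on $\mathbb R^2\times\{0\}$ for closed $M$. There $\nu$ is finite, nonnegative, monotone and positively homogeneous. Replacing $G$ by $-G$ gives the symmetry.

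Given nonzero $G_1,G_2\in\mathcal A$, use (T3) to find $\Theta$ taking a maximum point and a minimum point of $G_1$ to a maximum point and a minimum point of $G_2$. Then $e(G_1+G_2\circ\Theta)=e(G_1)+e(G_2)$. So $\nu$ is subadditive. As a finite convex function on a finite-dimensional vector space, it is continuous. Thus $\nu|_{\mathcal C}$ is a profile.

By the definition of $\nu$ and Jensen's inequality,
$$\int_0^1p(H_t)\,dt\ge\int_0^1\nu(e(H_t))\,dt\ge\nu(E(H)).$$
This is the lower bound for $\|\phi\|_p$.

For the upper bound, Proposition 5.2 gives $\|\phi_F^1\|_p\le\nu(e(F))$ for autonomous $F$. Now let $H$ be time dependent. Its flow from $t_0$ to $t_0+1/k$ is $\phi_{H_{t_0}}^{1/k}$ composed with the map generated by
$$(H_{t_0+s}-H_{t_0})\circ\phi^s_{H_{t_0}},\qquad0\le s\le1/k.$$
By Lemma 5.1(a), the latter map has norm $O(k^{-2})$. Summing over $k$ intervals and letting $k\to\infty$ gives
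$$
\|\phi_H^1\|_p\le\int_0^1\nu(e(H_t))\,dt. \tag{5}
$$

To move the integral inside $\nu$, run the $k$ pieces simultaneously. Put
$$\psi_j^t=\phi_H^{(j-1+t)/k}\big(\phi_H^{(j-1)/k}\big)^{-1}.$$
The path $\psi_k^t\cdots\psi_1^t$, $0\le t\le1$, joins the identity to $\phi_H^1$. Its Hamiltonian $H_t'$ is a sum of pullbacks of the functions $\frac1kH_{(j-1+t)/k}$. Therefore
$$e(H_t')\preceq\frac1k\sum_{j=1}^ke(H_{(j-1+t)/k}).$$
The right side tends to $E(H)$ uniformly in $t$. Applying (5) to $H'$ and letting $k\to\infty$ yields $\|\phi_H^1\|_p\le\nu(E(H))$.

(2) Let $\nu$ be a profile. Since $e(F+G)\preceq e(F)+e(G)$, the function $p=\nu\circ e$ is an invariant seminorm. Monotonicity gives $\nu_p=\nu$ on $e(\mathcal A)$, and continuity gives equality on $\mathcal C$.

(3) Let $F\in\mathcal A$, let $t>0$ be small, and suppose $\phi_H^1=\phi_F^t$. Applying (T4) to this map and to its inverse gives $E_+(H)\ge t\max F$ and $E_-(H)\ge-t\min F$. Also $\mathrm{Cal}(H)=t\int F$: for closed $M$ both sides vanish, and for exact $M$ the Calabi invariant depends only on the time-one map.

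Thus $t\,e(F)\preceq E(H)$, with equality for $H=tF$. By part 1,
$$\|\phi_F^t\|_p=t\,\nu_p(e(F)).$$
So the pseudo-metric determines $\nu_p$ on the dense subset $e(\mathcal A)$ of $\mathcal C$. ∎

**Proof of Corollary 4.** Use the extension of $\nu=\nu_p$ from the preceding proof. Put $\alpha=\nu(1,1,0)$. Put $\beta=\nu(0,0,1)$ for open $M$ and $\beta=0$ for closed $M$. For $a,b\ge0$,
$$2\nu(a,b,c)=\nu(a,b,c)+\nu(b,a,-c)\ge\alpha(a+b),$$
and $\nu(a,b,c)\ge\nu(0,0,c)=\beta|c|$. Together with monotonicity and subadditivity, this gives
$$
\max\Big(\frac\alpha2(a+b),\ \beta|c|\Big)\le\nu(a,b,c)\le\alpha\max(a,b)+\beta|c|.
$$
Assertions 1 and 2 follow from Theorem 3 and the nondegeneracy of Hofer's metric.

For the last assertion, Hölder's inequality gives $\nu_p(a,b,c)\ge\max(a,b)+\mu|c|$ on $\mathcal C$. Conversely, let $(a,b,c)$ lie in the relative interior of $\mathcal C$. Take $G$ to consist of two spikes of heights $a$ and $-b$ with tiny supports, and a plateau over the rest of a large compact set. Choose the height of the plateau so that $\int G=c$.

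As the spikes and transition regions shrink and the plateau exhausts $M$, its height tends to $c/V\in(-b,a)$. So eventually $e(G)=(a,b,c)$, while $\|G\|_{L^q}\to V^{1/q-1}|c|$. Hence $\nu_p=\max(a,b)+\mu|c|$ on $\mathcal C$. Now apply Theorem 3 both to $p$ and to the sup norm. ∎

## 6. Proof of Theorem 5

Write $\rho(\phi)$ for the distance from $\phi$ to the identity, and define
$$p(F)=\sup_{s>0}\rho(\phi_F^s)/s\in[0,\infty].$$
This function is invariant and absolutely homogeneous.

Let $\eta_h$ be a smooth Hamiltonian isotopy with $\eta_0=\mathrm{id}$, whose Hamiltonian at $h=0$ is $F$. Then $(\eta_{s/k})^k\to\phi_F^s$ in $C^\infty$. Indeed, $(\eta_{s/k})^k$ is the time-$s$ map of a piecewise smooth time-dependent vector field, and these fields tend to $X_F$ in every $C^r$ norm, uniformly in time. By continuity, $\rho(\phi_F^s)\le\limsup_kk\rho(\eta_{s/k})$. Hence
$$
p(F)\le\limsup_{h\downarrow0}\rho(\eta_h)/h. \tag{6}
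$$
Taking $\eta_h=\phi_F^h\phi_G^h$ shows that $p$ is subadditive. So $\{p<\infty\}$ is an invariant linear subspace of $\mathcal A$.

Let $\gamma_t$ be a piecewise smooth path of finite $\rho$-length, with Hamiltonian $H_t$. Let $L(t)$ be its length up to time $t$. The monotone function $L$ is differentiable almost everywhere. Applying (6) to $\eta_h=\gamma_{t+h}\gamma_t^{-1}$ gives
$$
p(H_t)\le L'(t)<\infty\quad\text{for almost every }t. \tag{7}
$$

Choose $\phi\ne\mathrm{id}$, with $\mathrm{Cal}(\phi)\ne0$ if $M$ is exact. Since $\rho$ is finite and intrinsic, a path of finite length joins the identity to $\phi$. By (7), some $0\neq u\in\mathcal A$ has $p(u)<\infty$, and in the exact case we can take $\int u\ne0$. By Lemma 4.1, $p$ is finite on $\mathcal A_0$, hence on $\mathcal A=\mathcal A_0+\mathbb Ru$. So $p$ is an invariant seminorm.

Integrating (7) and taking the infimum over paths gives $\|\cdot\|_p\le\rho$.

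Conversely, $\phi_H^1$ is the $C^\infty$ limit of the time-ordered products of the maps $\phi^{1/k}_{H_{j/k}}$, $0\le j<k$. By continuity of $\rho$ and Lemma 5.1(a),
$$\rho(\phi_H^1)\le\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}p(H_{j/k})=\int_0^1p(H_t)\,dt.$$
Thus $\rho=\|\cdot\|_p$. ∎
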